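\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gt}{\mathbf{G}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bq}{/\!\!/}

\begin{document}

\begin{center}
\textbf{The classification of compact simply connected biquotients in dimension 8 and 9}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We list all compact simply connected biquotients of dimension $8$ and $9$. Those with $b_2=0$ form exactly $16$ and $22$ diffeomorphism types, respectively. We also show that, in any fixed dimension, the simply connected biquotients of positive Euler characteristic are iterated bundles with fibers taken from a finite set.
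\end{abstract}

\section{Introduction}

A homomorphism $f=(f_1,f_2):H\to G\times G$ of compact Lie groups makes $H$ act on $G$ by $h\ast g=f_1(h)gf_2(h)^{-1}$. The action is \emph{effectively free} if every element with a fixed point acts trivially. In that case the orbit space $G\bq H$ is a manifold, called a biquotient, and a bi-invariant metric on $G$ induces on it a metric of non-negative sectional curvature. Since the exotic sphere of Gromoll and Meyer \cite{GM}, biquotients have been a main source of such metrics, and one would like to know which manifolds they are.

Eschenburg \cite{Es} classified the free actions of maximal rank on simple groups. Kapovitch and Ziller \cite{KZ} found the biquotients with singly generated rational cohomology; the rational spheres were found independently by Totaro \cite{To}. Totaro also bounded $G$ in terms of the quotient and decided which connected sums of two projective spaces are biquotients. Building on this, DeVito classified the simply connected biquotients of dimension at most $7$ \cite{D45,D67}. In dimensions $8$ and $9$, Herrmann \cite{He} listed the possible rational homotopy groups, and DeVito and DeYeso \cite{DD} determined the quotients $SU(4)\bq SU(2)^2$. Our aim is to carry DeVito's classification through these two dimensions.

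We call $G\bq H$ \emph{reduced} if $G$ is simply connected, $H$ is connected, and $H$ is transitive on no simple factor of $G$. Every compact simply connected biquotient has such a description \cite[Lemma 3.3]{To}. (In \cite{D67} this is asked only of the simple factors of $H$. We need Totaro's stronger condition.) Following \cite{D67}, we call $G\bq H$ \emph{decomposable} if $G=G_1\times G_2$ with both factors non-trivial and, up to finite cover, $H=H_1\times H_2$, where $H_2$ acts trivially on $G_1$ and each $H_i$ acts effectively freely on $G_i$. It is then a bundle over $G_1\bq H_1$.

We need some notation. Put $W=SU(3)/SO(3)$ and $V=Sp(2)/\Delta Sp(1)=T^1S^4$. Let $B^7$ and $\Sigma^7$ be the Berger space and the Gromoll--Meyer sphere, both of the form $Sp(2)\bq Sp(1)$. The symbol $X/K$ stands for the quotient of a product $X$ by any effectively free action of $K$, with finite kernel, of the following kind. On a sphere it is linear, on a group it is two-sided, and on $W$, $V$, $B^7$ or $\Sigma^7$ it is induced by two-sided translations commuting with the defining action. Lemma \ref{free} reduces effective freeness to finitely many arithmetic conditions on the weights. We write $S^3_c$ for a sphere on which an $SU(2)$ or $SO(3)$ factor of $K$ acts by conjugation.

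The groups $Sp(2)$, $SU(4)$, $SU(3)$ and $SU(3)$ act transitively on $F=S^4$, $S^5$, $\C P^2$ and $W$, respectively. Let $E_k(F)$ be the $F$-bundle over $S^4$ associated to the principal bundle with $c_2=k$. Set
\begin{gather*}
I(S^4)=\{0,1,2,3,4,10,20\},\qquad I(S^5)=I(S^4)\cup\{6,8\},\\
I(\C P^2)=I(W)=\{0,1,2,4,8\}.
\end{gather*}

\begin{theorem}\label{A}
A compact simply connected $8$-manifold is a biquotient iff it is diffeomorphic to one of the following.

a) $S^8$, $\HH P^2$, $\C P^4$, $\Gt/SO(4)$, $SU(3)$, $Gr_2(\C^4)$, $Sp(2)\bq T^2$, or the quotient of $Gr_3^+(\R^6)$ by the scalars of $\C^3=\R^6$.

b) One of the decomposable biquotients
\begin{gather*}
S^3\times S^5,\quad S^3\times W,\quad SU(3)\times_{SU(2)}S^3_c,\quad SU(3)\times_{SO(3)}S^3_c,\\
E_k(F)\ \text{ with } F\in\{S^4,\C P^2\} \text{ and } k\in I(F),\\
(S^6\times S^3)/S^1,\quad (S^4\times S^3\times S^3)/T^2,\quad (SU(3)\times S^4)/(SU(2)\times S^1).
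\end{gather*}

c) $\HH P^2\#\HH P^2$, one of the three manifolds $N_i$ of \eqref{Ni}, or one of
\begin{gather*}
(S^3)^3/S^1,\quad (S^7\times S^3)/T^2,\quad (V\times S^3)/T^2,\quad (SU(3)\times S^5)/(SU(2)\times T^2),\\
(SU(3)\times S^3)/T^3,\quad (S^5\times S^3\times S^3)/T^3,\quad (S^3)^4/T^4.
\end{gather*}
\end{theorem}

The family $(SU(3)\times S^5)/(SU(2)\times T^k)$ contains all the quotients $(S^5\times S^5)/T^k$. For dimension $9$, let $\xi=SU(3)\times_{SO(3)}\R^3$, a vector bundle over $W$. Let $Z$ be the quotient of $SU(3)\times S^7$, with $S^7\subseteq\C^2\oplus\C^2$, by the free action of $SU(2)^2$
\[
(a,b)\ast(g,u,v)=\big(\diag(a,1)\,g\,\diag(b,1)^{-1},\,au,\,bv\big).
\]

\begin{theorem}\label{B}
A compact simply connected $9$-manifold is a biquotient iff it is diffeomorphic to one of the following.

a) $S^9$, $T^1S^5$, $Gr_3^+(\R^6)$, or $Sp(2)\bq S^1$.

b) One of the decomposable biquotients
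\begin{gather*}
(S^3)^3,\quad S^3\times S^6,\quad T^1W,\quad S(\xi\oplus\R^2),\quad (S^4\times S^3\times S^3)/S^1,\\
E_k(F)\ \text{ with } F\in\{S^5,W\} \text{ and } k\in I(F),
\end{gather*}
or an $S^3$-bundle $(X\times S^3_c)/K$ over one of the $6$-dimensional biquotients
\begin{gather*}
X/K=Sp(2)/(SU(2)\times S^1),\quad (SU(3)\times S^3)/(SU(2)\times T^2),\\
(S^7\times S^3)/(SU(2)\times S^1),\quad (Sp(2)\times S^3)/(SU(2)^2\times S^1).
\end{gather*}

c) $Z$ or, with $Y\in\{S^7,V,B^7,\Sigma^7\}$ and $F\in\{S^5,W\}$, one of
\begin{gather*}
(Y\times S^3)/S^1,\quad (SU(3)\times F)/(SU(2)\times S^1),\\
(SU(3)\times S^3)/T^2,\quad (F\times S^3\times S^3)/T^2,\quad (S^3)^4/T^3.
\end{gather*}
\end{theorem}

The entries with $b_2>0$ can repeat, and we do not classify them up to diffeomorphism. The other entries do not repeat.

\begin{theorem}\label{C}
The compact simply connected biquotients with $b_2=0$ form exactly $16$ diffeomorphism types in dimension $8$ and exactly $22$ in dimension $9$.
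\end{theorem}

The proof also shows that, for $k\geq0$, the total space $E_k(S^4)$ is a biquotient only for the seven values $k\in I(S^4)$.

In dimension $6$, DeVito found by enumeration that only finitely many actions in his families are indecomposable. This is a general phenomenon.

\begin{theorem}\label{D}
For each $n$ there are, up to conjugacy in $G\times G$, only finitely many reduced indecomposable biquotients $G\bq H$ of dimension $n$ and positive Euler characteristic. Consequently, there is a finite set of biquotients such that every compact simply connected $n$-dimensional biquotient with $\chi>0$ is an iterated bundle with fibers in this set.
\end{theorem}

For simple $G$ the finiteness follows from \cite{Es}. The Eschenburg spaces $SU(3)\bq S^1$ show that the hypothesis $\chi>0$ is needed. In dimension $8$ it can be dropped if one counts manifolds instead of actions.

\begin{corollary}\label{E}
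Only finitely many diffeomorphism types of $8$-manifolds have a reduced indecomposable description as a biquotient.
\end{corollary}

Section 2 recalls the rational homotopy groups and sets up a freeness test. Section 3 follows the method of \cite{To,D67} to reduce the problem to quotients by groups $SU(2)^l\times T^k$. These actions are analyzed in Section 4, which proves Theorems \ref{A} and \ref{B}. Section 5 proves Theorem \ref{C}. Section 6 proves Theorem \ref{D} and its corollary.

\section{Preliminaries}

\subsection{Background on biquotients}

Throughout, $M=G\bq H$ is reduced and has dimension $n$. Except in Theorem \ref{D} and its proof, $n\in\{8,9\}$. After passing to a cover, $H$ is a product of simply connected simple groups and a torus, and it acts with finite kernel. A simple factor of $H$ is \emph{large} if it is not $SU(2)$. Conjugating $f_1$ or $f_2$, interchanging the two sides of a factor of $G$, and applying automorphisms do not change $M$. Each quotient $X/K$ of the Introduction is a simply connected biquotient, since every factor of $X$ is one and $K$ acts by two-sided translations.

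\subsection{Rational homotopy theory}

Let $\cE$ and $\cO$ be the multisets in which $d$ has multiplicity $\dim\pi_{2d}(M)_\Q$ and $\dim\pi_{2d-1}(M)_\Q$, respectively. The multiset $\deg G$ of degrees of a Lie group is defined like $\cO$. The homotopy sequence of $G\to M$ identifies $\pi_{2d}(M)_\Q$ and $\pi_{2d-1}(M)_\Q$ with the kernel and cokernel of $\pi_{2d-1}(H)_\Q\to\pi_{2d-1}(G)_\Q$. Hence
\begin{equation}\label{deg}
\cO\subseteq\deg G,\qquad \deg H=\deg G-\cO+\cE .
\end{equation}
In particular, the torus factor of $H$ has dimension $b_2(M)$. Also, $\chi(M)>0$ iff $\rk H=\rk G$.

If $H^*(M;\Q)$ is singly generated, then $M$ is $S^8$, $\HH P^2$, $\C P^4$, $\Gt/SO(4)$ or $S^9$ by \cite[Theorem A]{KZ}. We exclude this case from now on. Since $M$ is rationally elliptic, \cite[Lemmas 5.1 and 5.5]{He} leaves the possibilities in Table \ref{types}.

\begin{table}[ht]
\caption{Rational homotopy groups in dimension $8$ and $9$}\label{types}
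\begin{center}
\begin{tabular}{|l|l|l||l|l|l|}
\hline
$\cO$&$\cE$, $n=8$&$\cE$, $n=9$&$\cO$&$\cE$, $n=8$&$\cE$, $n=9$\\
\hline
$2,2,2$&$1$&$\emptyset$&$2,4$&$1,1$&$1$\\
$2,2,2,2$&$1,1,1,1$&$1,1,1$&$2,2,4$&$1,1,2$&$1,2$\\
$2,6$&$1,3$&$3$&$3,3$&$1,1$&$1$\\
$2,3$&$\emptyset$&---&$3,4$&$1,2$&$2$\\
$2,2,3$&$1,1,1$&$1,1$&$4,4$&$2,2$&---\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Torus actions and freeness}

Let a compact connected group $K$, with maximal torus $T$, act on $X$. We write the characters of $T$ additively. A family of \emph{systems} for the action is a finite collection of lists of characters with two properties. All the characters vanish on the ineffective kernel, and $t\in T$ has a fixed point iff every member of some system vanishes at $t$. We use the following families.

\begin{itemize}
\item For an odd-dimensional sphere, the systems are $\{\lambda\}$, with $\lambda$ a weight.
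\item For a group $G$, there is one system for each element $w$ of the Weyl group. It consists of the $\rk G$ coordinates of $t\mapsto f_1(t)\,w(f_2(t))^{-1}$. On $Sp(2)$, with weights $\pm x_1,\pm x_2$ on the left and $\pm y_1,\pm y_2$ on the right, these are
\[
\{x_1\pm y_1,\,x_2\pm y_2\}\quad\text{and}\quad\{x_1\pm y_2,\,x_2\pm y_1\}.
\]
We denote this action by $(x_1,x_2\mid y_1,y_2)$.
\item If $K=SU(2)^l$ acts on $SU(3)$, the weights on the two sides are $(x,0,-x)$ and $(y,0,-y)$. In this case we use the shorter systems $\{x+y\}$ and $\{x-y\}$.
\item For a product, we concatenate one system from each factor.
\end{itemize}

The following is the usual freeness criterion; compare \cite{Es,D67}.

\begin{lemma}\label{free}
The action is effectively free iff every system generates the lattice $\Lambda$ of characters which vanish on the ineffective kernel.
\end{lemma}

\begin{proof}
Every element of $K$ is conjugate into $T$. A system generates $\Lambda$ iff its common zero set is the part of the kernel lying in $T$.
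\end{proof}

Call an effectively free action with finite kernel \emph{tight} if its systems have $\dim T$ members. This always holds in equal rank. Each system is then a basis of $\Lambda$, so all the systems have determinants of the same absolute value $N\neq0$. We combine this with an elementary fact about real numbers:
\begin{equation}\label{signs}
\begin{gathered}
\text{if $|\alpha\pm\beta\pm\gamma|$ does not depend on the signs,}\\
\text{then at most one of $\alpha,\beta,\gamma$ is non-zero.}
\end{gathered}
\end{equation}

\begin{lemma}\label{split}
Let $K_1\times K_2$ act tightly on $X_1\times X_2$. Suppose that $K_2$ acts trivially on $X_1$ and that the systems of $X_1$ have $\rk K_1$ members. Then each $K_i$ acts effectively freely on $X_i$. The kernel of $K_1$ on $X_1$ acts trivially on $X_2/K_2$, so the quotient is an associated bundle over $X_1/K_1$ with fiber $X_2/K_2$.
\end{lemma}

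\begin{proof}
The claim about $K_2$ is clear. Let $T_i\subseteq K_i$ be the maximal tori. The determinants are block triangular, so a system of $X_2$ maps $T_2$ onto a torus of the same dimension. Thus for each $t_1\in T_1$ there is a $t_2\in T_2$ such that $t_1t_2$ has a fixed point in $X_2$. If $t_1$ has a fixed point in $X_1$, then $t_1t_2$ acts trivially on the product. Hence $t_1$ acts trivially on $X_1$ and on $X_2/K_2$.
\end{proof}

\section{Listing the pairs}

In this section we divide out the large factors of $H$.

\begin{theorem}\label{pairs}
The manifold $M$ is diffeomorphic to $X/K$ for a pair in Table \ref{tab}, where $k=b_2(M)$ and $K$ is transitive on no factor $S^3$.
\end{theorem}

\begin{table}[ht]
\caption{The pairs $(X,K)$. Here $g$ counts the $X_i$ equal to $SU(3)$ or $Sp(2)$.}\label{tab}
\begin{center}\small
\begin{tabular}{|l|l|}
\hline
$\cO$&$(X,K)$\\
\hline
$2,\dots,2$&$((S^3)^3,T^k)$, $((S^3)^4,T^k)$\\
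$2,6$&$(S^6\times S^3,T^k)$\\
$2,3$&$(SU(3),1)$, $(S^5\times S^3,1)$, $(SU(3)\times S^3,SU(2))$\\
$2,2,3$&$(SU(3)\times S^3,T^k)$, $(S^5\times (S^3)^2,T^k)$, $(SU(3)\times(S^3)^2,SU(2)\times T^k)$\\
$2,4$&$(Sp(2),T^k)$, $(S^7\times S^3,T^k)$, $(Sp(2)\times S^3,SU(2)\times T^k)$\\
$2,2,4$&the last two pairs of the previous row,\\
&$(S^7\times(S^3)^2,SU(2)\times T^k)$, $(Sp(2)\times(S^3)^2,SU(2)^2\times T^k)$\\
$3,3$&$(X_1\times X_2,SU(2)^g\times T^k)$ with $X_i\in\{S^5,SU(3)\}$\\
$3,4$&$(SU(4),SU(2)^2\times T^k)$, or $(X_1\times X_2,SU(2)^{g+1}\times T^k)$\\
&with $X_1\in\{S^5,SU(3)\}$ and $X_2\in\{S^7,Sp(2)\}$\\
$4,4$&$(X_1\times X_2,SU(2)^{g+2})$ with $X_i\in\{S^7,Sp(2)\}$\\
\hline
\end{tabular}
\end{center}
\end{table}

A simple factor $G_i$ of $G$ \emph{contributes} the degree $d$ if $\pi_{2d-1}(H)_\Q\to\pi_{2d-1}(G_i)_\Q$ is not onto. Our starting point is \cite[Theorem 4.8]{To}, which holds in all dimensions.

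\begin{theorem}[Totaro]\label{Tot}
Each simple factor $G_i$ satisfies one of the following.

(1) $G_i$ contributes its largest degree.

(2) A simple factor $L$ of $H$ acts on exactly one side of $G_i$, with $G_i/L$ equal to $SU(2m)/Sp(m)$ ($m\ge2$), $Spin(7)/\Gt$, $Spin(8)/\Gt$ or $\mathbf E_6/\mathbf F_4$. In these cases $G_i$ contributes $2m-1$, $4$, $4$ or $9$, respectively.

(3) A simple factor $L$ of $H$ acts on exactly one side of $G_i$, with $G_i/L=Spin(2m)/Spin(2m-1)$ and $m\geq4$, and $G_i$ contributes $m$.

(4) $G_i=SU(2m+1)$, a factor $SU(2m+1)$ of $H$ acts on it by $hgh^t$, and $G_i$ contributes $2,4,\dots,2m$.
\end{theorem}

\begin{lemma}\label{twist}
If $n\leq9$, no factor of $H$ acts on a factor $SU(2m+1)$ of $G$ by $hgh^t$.
\end{lemma}

\begin{proof}
Suppose otherwise, and write $G=G'\times SU(2m+1)$ and $H=H'\times SU(2m+1)$. The group $H'$ acts trivially on the last factor, because the centralizers on both sides are finite. So $H'\times SO(2m+1)$ fixes the identity of that factor and acts almost freely on $G'$. Since $\dim G'-\dim H'=n\leq9$, we get $m=1$.

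Suppose a circle in $H$ fixes a point of $G'$. It projects non-trivially to $SU(3)$. Every circle in $SU(3)$ contains an element $h\neq1$ with eigenvalue $1$, since three integers $\pm1$ cannot sum to zero. This $h$ is conjugate into $SO(3)$, so it has a fixed point in $SU(3)$. It is not central, so it acts non-trivially. This contradicts effective freeness.

Thus $H$ acts almost freely on $G'$, with orbit space of dimension $n-8\leq1$. The Borel construction $G'\times_HEH$ is simply connected, and it is therefore rationally acyclic. Hence $\pi_*(H)_\Q\to\pi_*(G')_\Q$ is onto, and the factors of $G'\neq1$ contribute nothing. This contradicts Theorem \ref{Tot}.
\end{proof}

Assign to each $G_i$ a degree $d_i$ given by one of (1)--(3). The $d_i$ form a sub-multiset of $\cO$. Apart from the case $G_i/L=Spin(8)/\Gt$, the factors with $d_i\leq4$ are as follows.
\begin{equation}\label{cores}
\begin{array}{c|c|cc|cccc}
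d_i&2&3&3&4&4&4&4\\ \hline
G_i&SU(2)&SU(3)&SU(4)&Sp(2)&SU(4)&Spin(7)&Spin(8)\\
L_i&1&1&Sp(2)&1&SU(3)&\Gt&Spin(7)\\
X_i&S^3&SU(3)&S^5&Sp(2)&S^7&S^7&S^7
\end{array}
\end{equation}
Here $X_i=G_i/L_i$. Theorem \ref{Tot} provides $L_i$ as a factor of $H$, except when $L_i=SU(3)$. Recall also that $Spin(8)/\Gt=S^7\times S^7$ is the product of the unit spheres in any two of the three $8$-dimensional representations.

\begin{lemma}\label{zero}
Let a connected semisimple group act linearly and non-transitively on $S^5$ or $S^7$. On $S^5$ it has a zero weight. On $S^7$ it has a zero weight if some large factor acts non-trivially.
\end{lemma}

\begin{proof}
An irreducible real representation without zero weight has even dimension at least $4$. Large factors act trivially in dimension $4$. So a counterexample would be irreducible. The irreducible semisimple subgroups of $SO(6)$ are $SU(3)$ and $SO(6)$, which are transitive. Those of $SO(8)$ with a large factor are the adjoint $SU(3)$, which has a zero weight, and the transitive groups $Sp(2)$, $Sp(2)Sp(1)$, $SU(4)$, $Spin(7)$ and $SO(8)$.
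\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
In most cases we show that the large factors of $H$ are the non-trivial $L_i$, and that each acts only on one side of its own $G_i$. The other factors of $H$ then act linearly on the spheres $X_i$, and \eqref{deg} determines their number.

\textbf{Case 1: $\cO=(2,\dots,2)$ or $(2,6)$.} In the first case every $G_i$ is $SU(2)$, and \eqref{deg} shows that $H$ is a torus.

In the second case $G=G_1\times SU(2)^j$ with $j\leq1$ and $d_1=6$. So $G_1$ is $\Gt$, $Spin(7)$, $Sp(3)$, $Spin(8)$, $SU(6)$ or $Spin(12)$. Since $3\in\deg H$, \eqref{deg} shows that $j=1$ and that $H$ has exactly one simple factor $L=SU(m)$, with $\deg L=\deg G_1-\{6\}+\{3\}$. This leaves the pairs $(\Gt,SU(3))$, $(Spin(7),SU(4))$ and $(Sp(3),SU(4))$. The group $L$ acts almost freely on $G_1$. There is no non-trivial homomorphism $SU(4)\to Sp(3)$, and in the other two cases all non-trivial homomorphisms are conjugate. So $L$ acts on one side, with quotient $S^6$.

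\textbf{Case 2: $\cO$ has one entry $d\in\{3,4\}$, and its other entries are $2$.} Then $G=G_1\times SU(2)^j$ with $d_1=d$. The large factors act trivially on $SU(2)$, so their product acts almost freely on $G_1$. By \eqref{deg}, their degrees greater than $2$ are those of $G_1$ with $d$ removed.

If $G_1$ appears in \eqref{cores}, it follows that $L_1$ is the only possible large factor and that it is present. When $L_1=SU(3)$ it acts on one side only, since otherwise a subgroup $SO(3)$ would have a fixed point. In the remaining case the large factors are $\Gt$ and $Sp(2)$, and $Sp(2)$ acts almost freely on $Spin(8)/\Gt$. This is impossible, because $Sp(2)=Spin(5)$ fixes a vector in one of the three $8$-dimensional representations.

\textbf{Case 3: $\cO=(3,3)$.} Here $G=G_1\times G_2$ with $d_1=d_2=3$. By \eqref{deg}, $H$ has one large factor $Sp(2)$ for each $G_i=SU(4)$, and no other large factors. Since $Sp(2)$ acts trivially on $SU(3)$, we may assume that $G=SU(4)^2$, with large factors $L$ and $L'$.

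At most one of $L,L'$ acts on each side of each $G_i$. If only one of them acts on each $G_i$, we are done. If both act on both $G_i$, the diagonal $Sp(2)$ has a fixed point, which is impossible. So suppose that $L$ and $L'$ act on the two sides of $G_1$, and only $L'$ acts on $G_2$. The torus then acts trivially on $G_1$, and
\[
G/(L\times L')=Spin(6)\times_{Spin(5)}S^5\cong S^5\times S^5,\qquad [g,v]\mapsto(gSpin(5),gv).
\]
This diffeomorphism makes the torus action linear.

\textbf{Case 4: $\cO=(3,4)$ or $(4,4)$.} Discarding a circle factor of $H$ changes neither $\cO$ nor the large factors, so we may assume that $H$ is semisimple. If $G$ is simple, \eqref{deg} gives $(G,H)=(SU(4),SU(2)^2)$ or $(Spin(8),\Gt\times SU(2)^2)$. In the latter case $\Gt$ acts on one side, and $X=S^7\times S^7$.

Now let $G=G_1\times G_2$. Let $\rho_i\leq\rk G_i$ be the least dimension of an orbit of the maximal torus of $H$ in $G_i$. This torus acts almost freely on $G$, so
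\[
\rk H\leq\rho_1+\rho_2 .
\]
Suppose a factor $L$ acts on one side of $G_i$, with $G_i/L$ a sphere or $Spin(8)/\Gt$. If the other factors have a zero weight on one of the spheres involved, then $\rho_i<\rk G_i$.

We claim that $\rho_i=\rk G_i$ whenever $d_i=4$. For $\cO=(4,4)$ this holds because $\rk H=\rk G$. For $\cO=(3,4)$, say with $d_1=3$, we have $\rk H=\rk G-1$, so it suffices to show that $\rho_1<\rk G_1$. If $G_1=SU(4)$, this follows from Lemma \ref{zero}. If $G_1=SU(3)$, a large factor acting on it would act by conjugation, by Lemma \ref{twist} and reducedness. Then $\rho_1=0$, contradicting the rank inequality. So only factors $SU(2)$ act on $G_1$, the systems have one member, and $\rho_1\leq1$.

Next we show that, when $d_i=4$, no large factor other than $L_i$ acts on $G_i$.
\begin{itemize}
\item On $Sp(2)$, a large factor could act only by conjugation, giving $\rho_i=0$.
\item For $Spin(7)/\Gt$ and $Spin(8)/Spin(7)$, apply Lemma \ref{zero}.
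\item Let $G_i=SU(4)$. It does not contribute $3$, because $\cO$ has no room for this. So a factor $SU(3)$ or $SU(4)$ acts on it. If this factor acted on both sides, it would be the only one acting, and $\rho_i\leq1$. By reducedness it is therefore an $SU(3)$ acting on one side, and Lemma \ref{zero} applies.
\item The case $Spin(8)/\Gt$ does not occur. If another large factor acted, then by Lemma \ref{zero} the group acting on the opposite side would be transitive on all three spheres. No proper subgroup of $Spin(8)$ listed in the proof of that lemma has this property, and $Spin(8)$ itself is excluded by reducedness. So no other large factor acts, and $G_i$ contributes $4$ twice. This leaves no degree for the other factor of $G$.
\end{itemize}
By \eqref{deg}, the degrees of $H$ greater than $2$ are those of $L_1\times L_2$. Hence the non-trivial $L_i$ are distinct factors and are the only large ones. Finally, if $d_1=3$ and $G_1=SU(4)$, then $L_2$ acts trivially on $G_1$. Indeed, $\Gt$ and $Spin(7)$ have no non-trivial homomorphisms to $SU(4)$, while $SU(3)$ would be transitive on $S^5$.
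\end{proof}

\section{Analyzing the pairs}

We call the $SU(2)$ factors of $K$ \emph{variables} and denote them by $a,b,c,d$. The same letters denote their standard weights, and $s$ is the weight of a circle factor. Let $\HH_a$ be the real $4$-dimensional representation with weights $\pm a$, and let $\HH_{ab}$ be the one with weights $\pm a\pm b$. Let $\C_p$ have weight $ps$.

A variable is \emph{removable} if it acts only on one side of one factor $SU(3)$ or $Sp(2)$, through the standard block embedding. Dividing by it replaces that factor with $S^5$ or $S^7$, on which the rest of $K$ acts linearly.

A non-trivial homomorphism $SU(2)^l\to Sp(2)$ has weights $(a,0)$, $(a,a)$, $(3a,a)$ or $(a,b)$. If a single variable acts effectively freely on $SU(3)$, then \eqref{signs}, applied to $x\pm y$, shows that it acts on one side. The quotient is $S^5$ or $W$.

\begin{lemma}\label{sp2}
Let $SU(2)^l$ act tightly on $Sp(2)\times X'$, where $X'$ may be a point. Up to renaming variables and interchanging sides, the action on $Sp(2)$ is one of

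(i) $(a,b\mid0,0)$ or $(a,0\mid b,b)$;

(ii) $(a,b\mid m_1c,m_2c)$ with $(m_1,m_2)\in\{(1,0),(1,1),(3,1)\}$;

(iii) $(a,b\mid c,d)$.

\noindent Suppose in (ii) that $l=3$ and that $\{\lambda\}$ is a system of $X'$. If $(m_1,m_2)=(3,1)$, then $\lambda=\pm Nc$. If it is $(1,1)$, then $\lambda\in\{\pm Na,\pm Nb,\pm Nc\}$. If it is $(1,0)$, then $\lambda=\pm Nc$ or $\lambda=N(\pm a\pm b)$.
\end{lemma}

\begin{proof}
No variable occurs on both sides, since otherwise some system would contain $0$. This settles the case in which one side involves two variables. Otherwise the action is $(m_1a,m_2a\mid n_1b,n_2b)$. The determinants $m_1n_2\pm m_2n_1$ and $m_1n_1\pm m_2n_2$ must have the same non-zero absolute value. By \eqref{signs} we may assume that $(m_1,m_2)=(1,0)$, and then $n_1=n_2=1$.

For the last statement, the determinants are, up to sign, the values of $\lambda$ at $(a,b,c)=(\pm m_1,\pm m_2,1)$ and $(\pm m_2,\pm m_1,1)$. Now apply \eqref{signs}.
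\end{proof}

\begin{lemma}\label{overS4}
Let $K_1$ act effectively freely on $X_1$, where $(X_1,K_1)$ is $(S^7,SU(2))$ or $(Sp(2),SU(2)^2)$. Then the action is free and $X_1/K_1=S^4$. A connected group whose action commutes with that of $K_1$ acts on $S^4$ through $Sp(2)$. For $F=S^4,S^5,\C P^2,W$, the bundles $X_1\times_{K_1}F$ defined by homomorphisms from $K_1$ to the group of $F$ are, up to diffeomorphism, exactly the $E_k(F)$ with $k\in I(F)$.
\end{lemma}

\begin{proof}
On $S^7$ all the weights have the same absolute value, so the action is the Hopf action, whose centralizer is $Sp(2)$. On $Sp(2)$ the action is as in Lemma \ref{sp2}(i), and removing $a$ reduces it to the Hopf action.

Up to orientation, the principal $SU(2)$-bundle has $c_2=1$ when $X_1=S^7$. For the two actions on $Sp(2)$, the generator of $H^3(Sp(2))$ transgresses to $c_2(a)+c_2(b)$ and to $c_2(a)-2c_2(b)$. So $(c_2(a),c_2(b))$ is $(-1,1)$ or $(2,1)$.

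A non-trivial homomorphism involving one variable multiplies $c_2$ by its Dynkin index. This index is $1$, $2$ or $10$ in $Sp(2)$; it is $1$, $2$, $4$ or $10$ in $SU(4)$; and it is $1$ or $4$ in $SU(3)$. The homomorphisms involving two variables are the direct sum, in $Sp(2)$ or $SU(4)$, and the tensor product, in $SU(4)$. They give $c_2(a)+c_2(b)$ and twice this number. Together with $0$, the absolute values obtained form $I(F)$.
\end{proof}

\begin{lemma}\label{Wu}
In an effectively free action of equal rank, no variable acts solely on one side of a factor $SU(3)$ through $SO(3)$.
\end{lemma}

\begin{proof}
Suppose $a$ does. The weights on that side are $(2a,0,-2a)$, since $SO(3)$ has finite centralizer. Let $u_1,u_2,u_3$ be the weights on the other side. Then $\{u_i,u_j-2a\}$ is a system whenever $i\neq j$. Fix systems on the other factors. The determinant is then $\pm2D(u_i)$ for a linear function $D$. The three numbers $D(u_i)$ sum to zero, so they cannot have the same non-zero absolute value.
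\end{proof}

The five subsections below cover all the rows of Table \ref{tab}. Together they prove the ``only if'' parts of Theorems \ref{A} and \ref{B}. The ``if'' parts follow from the definitions, Lemma \ref{overS4}, and the actions exhibited below.

\subsection{Biquotients with $\pi_3(M)_\Q\neq0$}

\begin{proposition}
If $2\in\cO$, then $M$ appears in Theorem \ref{A} or \ref{B}.
\end{proposition}

\begin{proof}
If $K$ is a torus, then $X/K$ is listed as it stands. Otherwise $X=X_1\times(S^3)^j$ and $K=K'\times T^k$, with $K'=SU(2)^l$. Since $K$ is transitive on no $S^3$, each such factor is either an $S^3_c$, on which only one variable acts, or is acted on by $T^k$ alone. So $K'$ fixes a point of $(S^3)^j$ and acts effectively freely on $X_1$. The quotient $Y=X_1/K'$ is $S^5$ or $W$ if $X_1=SU(3)$. It is $S^7$, $V$, $B^7$ or $\Sigma^7$ if $(X_1,K')=(Sp(2),SU(2))$, by \cite[Section 2]{KZ}. In the other cases it is $S^4$, by Lemma \ref{overS4}.

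If there is a factor $S^3_c$, then $K$ acts effectively freely on the product of the other factors, so $\rk H<\rk G$. For $n=8$ this forces $\cO=(2,3)$, which gives the two $S^3_c$-bundles of Theorem \ref{A}. For $n=9$ it gives the four families of $S^3_c$-bundles in Theorem \ref{B}.

If there is no $S^3_c$, then $M=(Y\times(S^3)^j)/T^k$. It remains to exclude $(W\times S^3\times S^3)/T^3$, $(B^7\times S^3)/T^2$ and $(\Sigma^7\times S^3)/T^2$. Lemma \ref{Wu} excludes the first. For the other two, the action on $Sp(2)$ is $(u,v\mid3a,a)$ or $(a+u,a-u\mid a,v)$, where $u$ and $v$ are characters of $T^2$. Fix a weight $\mu$ on $S^3$, and put $\alpha=\det(u,\mu)$ and $\beta=\det(v,\mu)$. Up to sign, the determinants include $\alpha\pm3\beta$ and $3\alpha\pm\beta$ in the first case, and $\alpha$ and $3\alpha\pm2\beta$ in the second. In both cases, equal absolute values force $\alpha=\beta=0$, which is impossible.
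\end{proof}

\subsection{Biquotients with $\pi_*(M)_\Q\cong\pi_*(S^4\times S^4)_\Q$}

\begin{proposition}
If $\cO=(4,4)$, then $M$ is $\HH P^2\#\HH P^2$ or $E_k(S^4)$ with $k\in I(S^4)$.
\end{proposition}

\begin{proof}
The action is tight, and we may assume that no variable is removable. If only one variable acts on a factor $S^7$, or only two act on a factor $Sp(2)$, then Lemmas \ref{split} and \ref{overS4} apply. Assume that neither happens.

\emph{$X=Sp(2)\times Sp(2)$.} The two actions are not both of type (iii), since some system would then vanish on the line $a=b=c=d$. So one of them is $(a,b\mid m_1c,m_2c)$, and $d$ acts only on the other factor. As $d$ is not removable, one side of that factor has weights $(n_1d,n_2d)$ with $n_2\neq0$. As $a$ and $b$ are not removable, its other side is $(a,b)$. As $c$ is not removable, $m_2\neq0$. But the determinants include $m_1n_2\pm m_2n_1$, contradicting \eqref{signs}.

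\emph{$X=Sp(2)\times S^7$.} The action on $Sp(2)$ has type (ii), and both $a$ and $b$ act on $S^7$. If $m_2=0$, then $c$ does too. By Lemma \ref{sp2} there are two possibilities.

The first is $(a,b\mid c,c)$ with $\R^8=\HH_a\oplus\HH_b$. Here the diffeomorphism $(g,v)\mapsto(g,g^{-1}v)$ turns the action into one in which only $c$ acts on $S^7$, a case already treated. The second is $(a,b\mid c,0)$ with $\R^8=\HH_c\oplus\HH_{ab}$. This is exactly Totaro's description of $\HH P^2\#\HH P^2$ \cite[Section 2]{To}.

\emph{$X=S^7\times S^7$.} Let $\lambda_1a+\lambda_2b$ and $\mu_1a+\mu_2b$ be weights on the two spheres. The sets of weights are invariant under sign changes of the variables, so \eqref{signs} gives $\lambda_1\lambda_2\mu_1\mu_2=0$. Hence on one sphere, say the first, every weight involves a single variable. Both variables act on it and there is no zero weight, so it is $S(\HH_a\oplus\HH_b)$. Then $|\mu_1|=|\mu_2|=N$, so the second sphere is $S(\HH_{ab}\oplus\HH_{ab})$.

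The action on the first sphere has cohomogeneity one and trivial principal isotropy group. Its singular isotropy groups are $SU(2)_a$ and $SU(2)_b$, and each acts on the second sphere by a Hopf action. So $M$ consists of two copies of $\HH P^2\setminus D^8$ glued by an isometry of $S^7$. Thus $M$ is $\HH P^2\#\HH P^2$ or $\HH P^2\#-\HH P^2=E_1(S^4)$.
\end{proof}

\subsection{Biquotients with $\pi_*(M)_\Q\cong\pi_*(S^4\times S^5)_\Q$}

We describe the actions as well as the quotients, since they are needed in the next subsection. For $SU(4)$ we use the same notation for weights as for $Sp(2)$.

\begin{proposition}\label{45}
Let $\cO=(3,4)$ and $K=SU(2)^l$. Possibly after removing a variable, one of the following holds.

(1) $X=SU(4)$, and the action is $(a,b\mid0,0)$, $(a+b,a-b\mid0,0)$, $(a,0\mid b,b)$ or $(2a,0\mid b,b)$. The quotients are $T^1S^5$, $Gr^+_3(\R^6)$, $E_2(S^5)$ and $E_2(W)$.

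(2) $K=K_1\times K_2$, where $K_1$ acts freely on $X_2$ with quotient $S^4$, and $K_2$ is either trivial or a variable acting only on one side of $X_1=SU(3)$. Then $M=E_k(F)$ with $F\in\{S^5,W\}$ and $k\in I(F)$.

(3) Exactly one variable acts on $X_1=SU(3)$, and the other variables act freely on $X_2$ with quotient $S^4$. Then $M$ is $E_0(S^5)$, $T^1S^5$, $E_0(W)$, $S(\xi\oplus\R^2)$ or $T^1W$.

(4) The action is the one defining $Z$.
\end{proposition}

\begin{proof}
Let $X=SU(4)$. The first two actions in (1) are the homogeneous ones. By \cite[Theorem 1.1]{DD}, the last two are the only inhomogeneous ones. Their quotients fiber over $SU(3)\backslash SU(4)/\Delta SU(2)=S^4$, and the principal $SU(3)$-bundle has $c_2=\pm2$.

If $X_1=S^5$, then $K$ has a zero weight on it by Lemma \ref{zero}. So $K$ acts effectively freely on $X_2$, and Lemma \ref{overS4} gives (2).

Let $X_1=SU(3)$. With the systems $\{x\pm y\}$, the action is tight. If only one variable acts on $X_2=S^7$, or only two act on $X_2=Sp(2)$, then Lemmas \ref{split} and \ref{overS4} give (2).

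If only one variable acts on $SU(3)$, the same lemmas show that $M$ is a linear $S^4$-bundle over $S^5$ or $W$. Since $\pi_4(SO(5))=\Z_2$, the only such bundles over $S^5$ are the product and $T^1S^5$. Over $W$, the bundle is associated to a $5$-dimensional representation of $SO(3)$. This is trivial, $\R^3\oplus\R^2$, or the isotropy representation of $W$. So (3) holds.

In the remaining case, $x$ and $y$ are non-zero multiples of different variables. If $X_2=Sp(2)$, its action has type (ii). Lemma \ref{sp2}, applied to $\lambda=x+y$, shows that $m_2=0$ and that $c$ does not act on $SU(3)$. So $c$ is removable.

We may therefore assume that $X_2=S^7$, that $x=ma$ and $y=m'b$, and that both variables act on $S^7$. By \eqref{signs}, each weight on $S^7$ involves a single variable. Hence $\R^8=\HH_a\oplus\HH_b$. The systems $\{x+y,a\}$ and $\{x+y,b\}$ generate $\langle a,m'b\rangle$ and $\langle ma,b\rangle$. These lattices agree, so $m=m'=1$ and (4) holds.
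\end{proof}

\subsection{Biquotients with $\pi_*(M)_\Q\cong\pi_*(\C P^2\times S^4)_\Q$}

Let $Sp(1)^2\times S^1$ act on $Sp(2)\times S^5$, with $S^5\subseteq\HH\oplus\C$. Write $R(s)$ for the real $2\times2$ rotation matrix with eigenvalue $s$. We define $N_i$ as the quotient by the action in which $(a,b,s)$ sends $(g,u,z)$ to
\begin{equation}\label{Ni}
\begin{aligned}
N_1:&\quad\big(\diag(a,b)\,g\,\diag(s,1)^{-1},\ aub^{-1},\ sz\big),\\
N_2:&\quad\big(\diag(a,s)\,g\,b^{-1},\ au,\ sz\big),\\
N_3:&\quad\big(\diag(a,1)\,g\,(R(s)b)^{-1},\ au,\ s^2z\big).
\end{aligned}
\end{equation}
Considering the cases $u\neq0$ and $z\neq0$ separately shows that the first two actions are free. It also shows that the third is effectively free, with kernel generated by $(1,-1,-1)$.

\begin{proposition}
If $\cO=(3,4)$ and $n=8$, then $M$ is $Gr_2(\C^4)$, $Gr_3^+(\R^6)/S^1$, some $N_i$, $E_k(\C P^2)$ with $k\in I(\C P^2)$, or of the form $(SU(3)\times S^4)/(SU(2)\times S^1)$.
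\end{proposition}

\begin{proof}
The action of the semisimple part of $K$ is described by Proposition \ref{45}. We determine which circles can be added in each of its four cases.

\textbf{Case (1).} For $(a,b\mid0,0)$, the circle acts on $SO(6)/SO(4)$ through $SO(6)\times SO(2)$, with weights $m_1,m_2,m_3$ and $p$. The systems are $\{(m_i\pm p)s\}$. By \eqref{signs}, either all $m_i=0$, or $p=0$ and the $|m_i|$ agree. The first option gives $Gr_2^+(\R^6)=Gr_2(\C^4)$. The second gives the quotient of $T^1S^5$ by the Hopf circle, which has the form $(SU(3)\times S^4)/(SU(2)\times S^1)$.

For $(a+b,a-b\mid0,0)$, note that an element of $SO(6)$ preserves an oriented $3$-plane iff it has eigenvalue $1$. So the circle acts effectively freely on $Gr_3^+(\R^6)$ iff its three weights have the same non-zero absolute value.

For $(a,0\mid b,b)$, the variable $b$ and the circle act on the space of unitary $2$-frames in $\C^4$. They have weights $\pm b\pm ps$ on $\C^4$, and they multiply the two vectors by characters $us$ and $vs$. A system equates $us$ and $vs$ with two of the four weights. Up to sign, the determinants are $u+v$, $u+v\pm2p$ and $u-v\pm2p$. Hence $p=0$ and $uv=0$. Therefore $M=U(2)\backslash SU(4)/\Delta SU(2)$ with $U(2)\subseteq SU(3)$, and this is $E_2(\C P^2)$.

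For $(2a,0\mid b,b)$, the circle also centralizes $SU(3)\supseteq SO(3)$, so it acts on the bundle $E_2(W)\to S^4$. It has a fixed point in $S^4$, so modulo its kernel it acts freely on a fiber $W$. The quotient would be a simply connected $4$-manifold, and by the Gysin sequence its torsion free $H_2$ would contain $H_2(W)=\Z_2$. So this case does not occur.

\textbf{Case (2).} By Lemma \ref{Wu}, after removing a variable we may assume that $X_1=S^5$ and $K=K_1\times S^1$. If $K_1$ acts trivially on $S^5$, then $M=(S^5\times S^4)/S^1$, which belongs to the last family of the statement. If the circle acts trivially on $X_2$, then it is the Hopf circle on $S^5$, and Lemma \ref{overS4} gives $M=E_k(\C P^2)$. Assume that neither happens and that no variable is removable.

There are then integers $(m,m')\neq(0,0)$ such that the action on $X_2$ is in the left column below. The determinants are, up to sign, the values of the weights on $S^5$ at the test points in the right column, with $s=1$.
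\[
\begin{array}{l|l}
S^7\text{ with weights } a\pm ms,\ a\pm m's & a=\pm m,\ \pm m'\\
(a,b\mid ms,m's)&(a,b)=(\pm m,\pm m'),\ (\pm m',\pm m)\\
(a,ms\mid b+m's,b-m's)&(a,b)=(\pm(m+2\epsilon m'),\pm(m+\epsilon m')),\ \epsilon=\pm1
\end{array}
\]
In each row, no variable vanishes at all the test points.

The representation $\R^6$ has no zero weight and is non-trivial on $K_1$. So it is $\R^3_u\otimes\C_p$, $(\C^2_u\otimes\C_q)\oplus\C_p$ or $\HH_{ab}\oplus\C_p$, where $u$ is a variable and $p\neq0$. The first has weights $ps$ and $ps\pm2u$, contradicting \eqref{signs}. In the second, \eqref{signs} gives $q=0$, and then $|u|=|p|$ at every test point. In the third, $ab=0$ and $|a|+|b|=|p|$ at every test point.

In the first row we get $\R^6=\HH_a\oplus\C_p$ and $|m|=|m'|=|p|$. By \cite[Section 2]{To}, the quotient is $\C P^4\#-\HH P^2=E_1(\C P^2)$.

In the second row both variables act on $S^5$, since neither is removable. So $\R^6=\HH_{ab}\oplus\C_p$ and $\{|m|,|m'|\}=\{|p|,0\}$. This gives $N_1$.

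In the third row $a$ acts on $S^5$. If $\R^6=\HH_{ab}\oplus\C_p$, then $(m+2\epsilon m')(m+\epsilon m')=0$ for both values of $\epsilon$. Adding the two equations gives $m^2+2m'^2=0$, which is impossible. So $\R^6=\HH_a\oplus\C_p$ and $|m\pm2m'|=|p|$. Either $m'=0$, giving $N_2$, or $m=0$, giving $N_3$.

\textbf{Case (3).} Here $M$ has the form $(SU(3)\times S^4)/(SU(2)\times S^1)$ by Lemma \ref{overS4}.

\textbf{Case (4).} The weights on the two sides of $SU(3)$ are
\[
(a+ms,\,-a+ms,\,-2ms)\quad\text{and}\quad(b+m's,\,-b+m's,\,-2m's).
\]
Those on $S^7$ are $a\pm qs$ and $b\pm q's$. Put $\alpha=m+2m'$ and $\beta=2m+m'$. Two systems of $SU(3)$ are $\{2(\beta-\alpha)s,\ a-b+(\beta-\alpha)s\}$ and $\{a+\alpha s,\ b+\beta s\}$. They give
\[
N=2|\alpha-\beta|=|\alpha\pm q|=|\beta\pm q'| .
\]
By \eqref{signs}, $\alpha,\beta\in\{0,\pm N\}$. This is incompatible with $|\alpha-\beta|=N/2$, so the case does not occur.
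\end{proof}

\subsection{Biquotients with $\pi_*(M)_\Q\cong\pi_*(\C P^2\times\C P^2)_\Q$ or $\pi_*(\C P^2\times S^5)_\Q$}

\begin{proposition}
If $\cO=(3,3)$, then $M=(SU(3)\times F)/(SU(2)\times T^k)$, where $F=S^5$, or $F=W$ and $n=9$.
\end{proposition}

\begin{proof}
Up to a finite cover, every linear torus action on $S^5=SU(3)/SU(2)$ comes from a two-sided action on $SU(3)$. So only $X=SU(3)^2$ needs an argument.

The semisimple part $SU(2)^2$ acts tightly on $X$. Suppose both variables act on both factors. Then the systems are $\{m_1a\pm m_2b,\ n_1a\pm n_2b\}$ with all coefficients non-zero, contradicting \eqref{signs}. So one variable, say $b$, acts on only one factor. It acts effectively freely there, hence on one side, with quotient $F=S^5$ or $W$. If $n=8$, Lemma \ref{Wu} excludes $W$.
\end{proof}

\section{Diffeomorphism types with $b_2=0$}

Theorems \ref{A} and \ref{B} have $16$ and $22$ entries with $b_2=0$. To prove Theorem \ref{C} we must tell them apart. In dimension $9$ we use a self-intersection invariant. It is a twisted form of the one familiar from Wall's work on highly connected manifolds \cite{Wa}.

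\begin{lemma}\label{self}
Let $M^9$ be closed, simply connected and spin. Let $P_0$ and $P_1$ be homologous closed simply connected $5$-dimensional submanifolds. Suppose that an oriented vector bundle $\zeta$ over $M$ satisfies $w_2(\zeta)|_{P_i}=w_2(P_i)$ for $i=0,1$. If $P_0$ has a nowhere vanishing normal field, then so does $P_1$.
\end{lemma}

\begin{proof}
We may assume that $\zeta$ has even rank. Let $\Omega$ be the bordism group of maps $h:P^5\to M$ with a spin structure on $TP\oplus h^*\zeta$. The transverse intersection $C$ of two such maps is a $1$-manifold with
\[
TC\oplus TM\oplus\zeta\oplus\zeta\cong(TP\oplus\zeta)\oplus(TP'\oplus\zeta).
\]
The bundle $TM\oplus\zeta\oplus\zeta$ has a unique spin structure over $M$, so $C$ inherits a spin structure. This defines a bilinear pairing $\Omega\times\Omega\to\Omega_1^{Spin}=\Z_2$. It is symmetric, because interchanging the two copies of $\zeta$ preserves that unique spin structure.

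The $P_i$ define classes $z_i\in\Omega$. The difference $t=z_1-z_0$ maps to zero in $H_5(M)$, so by the Atiyah--Hirzebruch spectral sequence it comes from the $4$-skeleton of $M$. That skeleton can be pushed off itself, so $t\cdot t=0$. Hence $z_1\cdot z_1=z_0\cdot z_0=0$.

Now $z_1\cdot z_1$ is represented by the zero set of a generic section of the normal bundle $\nu$ of $P_1$. Since $5<2\cdot4-2$, the class of this zero set in the normal bordism group $\Omega_1(P_1;\nu-TP_1)$ is the only obstruction to a nowhere vanishing section \cite[Theorem 3.7]{Ko}. As $P_1$ is simply connected and $\nu-TP_1$ is spin, this group is $\Omega_1^{Spin}$. So the obstruction vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We need only compare manifolds with the same rational cohomology and the same $H_2$.

\emph{Dimension $8$.} The group $H_2$ separates $\HH P^2$ from $\Gt/SO(4)$. The class $p_1(E_k(S^4))$ is $2k$ times a primitive class, so these bundles are distinct for distinct $k\geq0$. They have signature $0$, unlike $\HH P^2\#\HH P^2$.

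Since $w_2(\xi)=w_2(W)\neq0$, the manifold $SU(3)\times_{SO(3)}S^3_c=S(\xi\oplus\R)$ is spin, while $S^3\times W$ is not.

There remain $SU(3)$, $S^3\times S^5$ and $P=SU(3)\times_{SU(2)}S_c^3$. The first has $\pi_4=0$. The other two are $S^3$-bundles over $S^5$ with a section, so they have $\pi_4=\Z_2$. If $P\simeq S^3\times S^5$, then some map $P\to S^3$ has degree one on the fiber, and $P\to S^5$ is fiber homotopically trivial. But its clutching map is a generator of $\pi_3(SO(3))$ composed with $\eta$. The $J$-homomorphism sends this to $\nu'\eta\neq0$ in $\pi_7(S^3)$ \cite{Tod}. Since $S^3$ is a group, $\pi_7(S^3)$ injects into $\pi_4$ of the space of self-equivalences of $S^3$. So $P\not\simeq S^3\times S^5$.

\emph{Dimension $9$.} We must compare the $19$ manifolds of Proposition \ref{45}. We will use the fact that neither $S^5$ nor $W$ has two pointwise independent vector fields, because both have odd real Kervaire semi-characteristic \cite{At}.

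Those with $H_2=0$ are the $E_k(S^5)$, $T^1S^5$ and $Z$. We have $H^4(E_k(S^5))=\Z$ and $p_1=\pm2k$, so the $E_k(S^5)$ are distinct. In each of them, $H_5=\Z$ is generated by a fiber, which has trivial normal bundle.

In $T^1S^5$, the group $H_5$ is generated by a section. Its normal bundle $\nu$ satisfies $\nu\oplus\R\cong TS^5$. The manifold $Z$ is the union of two copies of the disk bundle $SU(3)\times_{SU(2)}D^4$, glued along $SU(3)$. By the Mayer--Vietoris sequence, a zero section generates $H_5(Z)=\Z$, and again $\nu\oplus\R\cong TS^5$. In both cases $\nu$ has no nowhere vanishing section. By Lemma \ref{self}, with $\zeta$ trivial, neither manifold is an $E_k(S^5)$.

To separate these two, note that $p_1(T^1S^5)=0$. On $Z$, writing $\ad$ for the adjoint bundles, we have
\[
TZ\oplus\ad_a\oplus\ad_b\oplus\R\cong(\ad_a\oplus\HH_a\oplus\R)\oplus\HH_a\oplus\HH_b .
\]
The classes $c_2(a)$ and $c_2(b)$ are equal to the same generator $x$ of $H^4(Z)=\Z$. Since $p_1(\HH)=-2c_2$ and $p_1(\ad)=-4c_2$, we get $p_1(Z)=-2x\neq0$.

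Those with $H_2=\Z_2$ are the $E_k(W)$, $Gr_3^+(\R^6)$, $T^1W$ and $S(\xi\oplus\R^2)$. The $E_k(W)$ are not spin, because $W$ is not. The group $H^4(E_k(W))=\Z$ is pulled back from $S^4$. The vertical tangent bundle is the difference of the adjoint bundles of $SU(3)$ and $SO(3)$, so $p_1=\pm(6k-k)$. Hence the $E_k(W)$ are distinct.

The other three manifolds are spin. We have $\pi_3(Gr_3^+(\R^6))=\Z_2$, while the two $S^4$-bundles over $W$ have $\pi_3=\pi_3(W)=\Z_4$. In each of these bundles a section generates $H_5=\Z$. Also, $H^2(\,\cdot\,;\Z_2)=\Z_2$ is generated by a class which restricts to $w_2(W)$ on the section. In $S(\xi\oplus\R^2)$ there is a section with normal bundle $\xi\oplus\R$. In $T^1W$ the normal bundle $\nu$ of a section satisfies $\nu\oplus\R\cong TW$, so it has no nowhere vanishing section. Lemma \ref{self}, with $\zeta$ the pullback of $TW$, shows that the two manifolds are not diffeomorphic.
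\end{proof}

\section{Positive Euler characteristic in any dimension}

The idea is that freeness forces the principal minors of certain integer matrices to be $\pm1$, as in Totaro's criterion for $T^3$ acting on $(S^3)^3$ \cite{To2}. Principal minors in turn control products of entries along cycles; compare \cite{LS}.

\begin{proof}[Proof of Theorem \ref{D}]
An elliptic $n$-manifold has $\dim\pi_{\mathrm{odd}}(M)_\Q\leq n$, and $\pi_j(M)_\Q=0$ for $j\geq2n$. So Theorem \ref{Tot} leaves finitely many groups $G$, as in \cite[Theorem 4.9]{To}. Fix $G=G_1\times\dots\times G_m$, with maximal torus $T_G$ and Cartan subalgebra $\ft=\bigoplus\ft_i$. All bounds below depend only on $G$.

Let $T$ be a maximal torus of the image of $H$ in $(G\times G)/\Delta Z(G)$, conjugated into the image of $T_G\times T_G$. For $w$ in the Weyl group, define $\phi_w:T\to T_G$ by $\phi_w(t_1,t_2)=t_1w(t_2)^{-1}$. This homomorphism is injective by freeness. It is therefore an isomorphism, since $\rk H=\rk G$. Using $\phi_1$ as a coordinate, we can write the Lie algebra of $T$ as
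\[
\mathfrak s=\{((1+R)x,\,Rx):x\in\ft\}
\]
for some $R\in\operatorname{End}(\ft)$. Since $\phi_w\phi_1^{-1}$ is an automorphism of $T_G$,
\begin{equation}\label{det}
\det\big(1+(1-w)R\big)=\pm1\quad\text{for all }w .
\end{equation}

For a coroot $\beta^\vee$, the element $\exp(R\beta^\vee)$ is central. So $r(\alpha,\beta)=\alpha(R\beta^\vee)$ is an integer for all roots $\alpha,\beta$. Identify $\ft$ with its dual by an invariant inner product for which every $|\beta|^2/2$ is an integer. Then the bilinear form $B(x,y)=\langle x,Ry\rangle$ takes the integer values $B(\alpha,\beta)=r(\alpha,\beta)|\beta|^2/2$ on roots.

We will use the fact that a quadratic form on $\ft_i$ is determined by its values on the roots. To see this, note that the sum of the simple roots along a path in the Dynkin diagram is a root, and induct on the length of the path.

Draw an arrow $i\to j$ if $i\neq j$ and $B(\ft_i,\ft_j)\neq0$.

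\textbf{Step 1: if the action is indecomposable, this graph is strongly connected.} Otherwise $G=G'\times G''$ with both factors non-trivial and $R\ft''\subseteq\ft''$. Then $T$ contains a torus of dimension $\rk G''$ which acts trivially on $G'$. The identity component $H''$ of the kernel of the action on $G'$ contains this torus and acts almost freely on $G''$. So $\rk H''=\rk G''$. Up to cover $H=H'\times H''$, and Lemma \ref{split} shows that the action is decomposable.

\textbf{Step 2: the diagonal blocks of $B$ are bounded.} For the reflection $w=s_\alpha$, equation \eqref{det} reads $1+r(\alpha,\alpha)=\pm1$. So the symmetric part of $B$ on $\ft_i$ is bounded. For distinct simple roots $\alpha,\beta$ of $G_i$ and $w=s_\alpha s_\beta$, it reads
\[
(1+r(\alpha,\alpha))(1+r(\beta,\beta))-r(\beta,\alpha)\big(r(\alpha,\beta)+\alpha(\beta^\vee)\big)=\pm1 .
\]
This is a quadratic equation for $B(\alpha,\beta)-B(\beta,\alpha)$. Its leading coefficient is fixed and non-zero, and its other coefficients are bounded. So the skew part is bounded too.

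\textbf{Step 3: the other blocks lie in a finite set.} Suppose that $j\to i$. Choose a shortest path $i=v_1\to v_2\to\dots\to v_k=j$, and let $\alpha_p$ be any root of $G_{v_p}$. The roots $\alpha_p$ are mutually orthogonal. Applying \eqref{det} to products of their reflections shows that every principal minor of the matrix
\[
A=\big(\delta_{pq}+r(\alpha_p,\alpha_q)\big)
\]
is $\pm1$. Since the path is shortest, $A_{pq}=0$ for $q>p+1$. So the only cycles contributing to a principal minor are the diagonal entries and the products
\[
c_{pq}=A_{p,p+1}A_{p+1,p+2}\cdots A_{q-1,q}A_{qp},\qquad p<q .
\]
The minor on the interval $[p,q]$ is $\pm c_{pq}$ plus a fixed polynomial in the diagonal entries and the $c_{p'q'}$ of shorter intervals. By induction, $c_{1k}$ is bounded independently of the choice of roots.

Now consider the polynomial
\[
B(x_1,x_2)\,B(x_2,x_3)\cdots B(x_k,x_1),\qquad x_p\in\ft_{v_p}.
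\]
It is a quadratic form in each $x_p$, and it takes bounded integer values on tuples of roots. So it lies in a finite set. In coordinates given by the simple roots, it is a product of non-zero integer polynomials. A non-zero integer polynomial has finitely many divisors, so the block $B(x_k,x_1)$ lies in a finite set.

Thus there are finitely many possibilities for $R$, and hence for $\mathfrak s$. It remains to recover $H$. The algebra $\mathfrak g\oplus\mathfrak g$ has finitely many conjugacy classes of semisimple subalgebras. Fix the semisimple part of $\mathfrak h$, a Cartan subalgebra $\mathfrak s_0$ of it, and a Cartan subalgebra $\mathfrak c$ of its centralizer. After conjugation, the center $\mathfrak z$ of $\mathfrak h$ lies in $\mathfrak c$. Only finitely many subspaces of $\mathfrak s_0\oplus\mathfrak c$ are conjugate to a given $\mathfrak s$, because conjugate subspaces of a Cartan subalgebra are related by the Weyl group. One of them is $\mathfrak s_0\oplus\mathfrak z$, and it determines $\mathfrak z$. This proves the first statement.

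For the second, suppose that $G\bq H$ is decomposable, and choose a decomposition in which $G_2$ has as few factors as possible. By Lemma \ref{split}, the fiber is $G_2\bq H_2$. It is indecomposable, since a decomposition of it would give a decomposition of $G\bq H$ with a smaller $G_2$. The base and the fiber are reduced and of equal rank, so we may induct on the dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
By Theorem \ref{D}, it suffices to show that the $8$-dimensional biquotients with $\chi=0$ form finitely many diffeomorphism types. Those with $b_2=0$ do. The others are the quotients $M=(S^3)^3/S^1$, where we may take the circle to act freely.

Let $e_i$ be the product of the two weights on the $i$th sphere. By freeness, $\gcd(e_1,e_2,e_3)=1$. In the spectral sequence of $(S^3)^3\to M\to\C P^\infty$, the generators $x_i$ transgress to $e_iu^2$. After an integral change of basis, $dx_1=u^2$ and $dx_2=dx_3=0$. So $M$ has the integral cohomology ring and the minimal model of $S^2\times S^3\times S^3$, and in particular it is formal. Since $H^4(M)=0$, both $p_1$ and the signature vanish, and hence so does $p_2$.

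In dimension at least $5$, only finitely many closed simply connected formal manifolds have a given integral cohomology ring and given Pontryagin classes (\cite[Theorem 13.1]{Su}, \cite[Theorem 2.2]{KT}). This completes the proof.
\end{proof}

\end{document}
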